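\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\inacc}{{\rm inacc}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Refl}{{\rm Refl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{squareagain}{Theorem \ref{thm_square}}
\newtheorem*{reflectionagain}{Theorem \ref{thm_reflection}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}


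\begin{document}

\title{Forcing $\square_1(\kappa)$ by iterated threading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cody, Gitman and Lambie-Hanson \cite{CGL} proved that, under $\GCH$, the principle $\square_1(\kappa)$ can be forced while preserving cofinalities and the $\kappa^+$-weak compactness of $\kappa$. By a second construction, starting from a $\Pi^1_2$-indescribable cardinal, they obtained the weakly compact reflection principle $\Refl_1(\kappa)$ as well. We give a short proof of both theorems using one $\kappa$-c.c.\ iteration. At each inaccessible $\alpha<\kappa$ it adds a thread through the sequence built so far, and this thread becomes the next entry of the sequence. Nothing is forced at $\kappa$. The iteration preserves $\Refl_1(\kappa)$, so $\Refl_1(\kappa)+\square_1(\kappa)$ is equiconsistent with $\Refl_1(\kappa)$.
\end{abstract}

\maketitle

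\section{Introduction}

In this paper, we give a short proof that the principle $\square_1(\kappa)$ can be forced at a cardinal with a high degree of weak compactness. We first recall where the principle comes from; the definitions are in Section~\ref{sec_prelim}.

The principle $\square(\kappa)$, which provides a coherent sequence of clubs with no thread, fails at every weakly compact cardinal. Sun \cite{Sun} showed that the $1$-clubs are related to weakly compact sets as the clubs are related to stationary sets. The corresponding principle $\square_1(\kappa)$ provides a coherent sequence of $1$-clubs with no thread, and it is compatible with weak compactness. Brickhill and Welch \cite{BW} proved that in $L$ a version of it holds at every weakly compact cardinal that is not $\Pi^1_2$-indescribable. Bagaria and Cody \cite{BC} have recently extended the construction of such higher square sequences in $L$. Cody, Gitman and Lambie-Hanson \cite[Theorems 1.1 and 5.6]{CGL} showed how to obtain $\square_1(\kappa)$ by forcing over a model of $\GCH$. We prove their result in the following form.

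\begin{theorem}\label{thm_square}
Suppose $\kappa$ is weakly compact. There is a $\kappa$-c.c.\ poset $\P_\kappa$ of size $\kappa$, which preserves cofinalities if $\GCH$ holds, and which forces that
\begin{enumerate}
\item for all $\alpha\leq\kappa$, the weakly compact subsets of $\alpha$ of the ground model are still weakly compact,
\item $\square_1(\kappa)$ holds and
\item $\kappa$ is $\kappa^+$-weakly compact, provided that it was so in the ground model.
\end{enumerate}
\end{theorem}

The principle $\Refl_1(\kappa)$ says that $\kappa$ is weakly compact and that each weakly compact $S\subseteq\kappa$ has an initial segment $S\cap\alpha$, with $\alpha<\kappa$, which is weakly compact in $\alpha$. It follows from $\Pi^1_2$-indescribability, but Cody and Sakai \cite{CS} showed that it can hold at the least $\omega$-weakly compact cardinal. The second main result of \cite{CGL}, Theorem 1.2 there, obtains $\square_1(\kappa)$ together with $\Refl_1(\kappa)$ from a $\Pi^1_2$-indescribable cardinal. The same poset $\P_\kappa$ gives this too, and a little more.

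\begin{theorem}\label{thm_reflection}
The poset $\P_\kappa$ preserves $\Refl_1(\kappa)$. In particular, if $\kappa$ is $\Pi^1_2$-indescribable and $\GCH$ holds, then $\P_\kappa$ preserves cofinalities and forces that $\square_1(\kappa)$ and $\Refl_1(\kappa)$ hold and that $\kappa$ is $\kappa^+$-weakly compact.
\end{theorem}

The proof of the first theorem in \cite{CGL} uses two posets: $\Q(\gamma)$, which adds a coherent sequence of length $\gamma$ by initial segments, and $\T$, which threads it. A new sequence is added and threaded at every Mahlo $\gamma<\kappa$, as a preparation for forcing with $\Q(\kappa)$. The second theorem is proved there in a different model. That proof uses a fast function, a Laver-style preparation, an iteration of length $\kappa^+$ which shoots $1$-clubs, and the resurrection of $\Pi^1_2$-indescribability by way of preservation theorems for $\Pi^1_1$-correct models.

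Our starting point is that a sequence is coherent exactly when each entry is a thread through the earlier entries. Of the posets just listed we therefore keep only $\T$, and we let the generic threads themselves form the sequence. Coherence then holds by construction. There is no thread at $\kappa$ because of the chain condition: the entry $C_\alpha$ is new at stage $\alpha$, whereas for any $C\subseteq\kappa$ in the extension, and for club many $\alpha$, the set $C\cap\alpha$ is present before that stage. Both the preservation of weak compactness and the preservation of reflection come from one lifting lemma.

Several ingredients are borrowed. The poset $\T$ and its basic properties are from \cite[Section 5]{CGL}; we reprove what we need, and no result of that paper is assumed. The lifting follows Silver's method, with the master condition that Hellsten \cite{HelThesis,HelSat} used for shooting $1$-clubs. The chain condition argument is the folklore one by which adding Cohen subsets to the inaccessibles below $\kappa$ destroys the ineffability of $\kappa$. Preserving a ground model reflection principle through an iteration is the approach of Mekler and Shelah \cite{MS} and of Cody and Sakai \cite{CS}.

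Section~\ref{sec_prelim} contains definitions and standard facts. We define the iteration in Section~\ref{sec_iteration} and prove the two theorems in Sections~\ref{sec_square} and~\ref{sec_reflection}. In Section~\ref{sec_application} we exhibit two weakly compact sets in the extension which do not reflect simultaneously.

\section{The principle $\square_1(\kappa)$ and weakly compact sets}\label{sec_prelim}

Throughout this section $\alpha$ and $\kappa$ are inaccessible, and $\inacc(\alpha)$ is the set of inaccessible cardinals below $\alpha$. We say that a set of ordinals $X$ \emph{reflects at} $\beta$ if $\beta$ is inaccessible and $X\cap\beta$ is stationary in $\beta$. A \emph{$1$-club} in $\alpha$ is a stationary subset of $\alpha$ which contains each $\beta<\alpha$ at which it reflects.

\begin{definition}\label{def_square}
Let $\vec C=\la C_\beta:\beta\in\inacc(\alpha)\ra$, where $C_\beta\subseteq\beta$. A set $X\subseteq\alpha$ \emph{follows} $\vec C$ if
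\[\beta\in X\quad\text{and}\quad X\cap\beta=C_\beta\qquad\text{whenever $X$ reflects at $\beta<\alpha$.}\]
A \emph{thread} through $\vec C$ is a stationary subset of $\alpha$ which follows $\vec C$. We call $\vec C$ a \emph{coherent sequence of $1$-clubs} if each $C_\beta$ is a thread through $\vec C\restrict\beta$. For $\kappa$ a limit of inaccessibles, $\square_1(\kappa)$ says that some coherent sequence of $1$-clubs indexed by $\inacc(\kappa)$ has no thread.
\end{definition}

This is the case $n=1$ of \cite[Definition 2.1]{CGL}, with the requirements of closure and coherence combined in the word ``follows''.

A set $S\subseteq\alpha$ is \emph{weakly compact} if it is $\Pi^1_1$-indescribable, that is, if each $\Pi^1_1$ sentence true in a structure $(V_\alpha,\in,A)$ is true in $(V_\beta,\in,A\cap V_\beta)$ for some $\beta\in S$. This depends only on $V_{\alpha+1}$. The intersection of a weakly compact set with a club is weakly compact. The first part of the next fact holds because inaccessibility and stationarity are $\Pi^1_1$ properties. The second is due to Sun \cite{Sun}; see also \cite[Section 2.2]{CS}.

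\begin{fact}\label{fact_sun}
Suppose $\alpha$ is weakly compact and $S\subseteq\alpha$.
\begin{enumerate}
\item If $S$ is weakly compact, then every stationary subset of $\alpha$ reflects at some element of $S$.
\item $S$ is weakly compact if and only if it meets every $1$-club in $\alpha$.
\end{enumerate}
\end{fact}

For $X\subseteq\kappa$, let $\Tr_1(X)$ be the set of $\beta<\kappa$ such that $X\cap\beta$ is weakly compact in $\beta$. Fix bijections $e_\zeta:\kappa\to\zeta$ for $\kappa\leq\zeta<\kappa^+$. Put $X_0=\kappa$ and $X_{\zeta+1}=\Tr_1(X_\zeta)$, and for limit $\zeta<\kappa^+$ put
\begin{equation}\label{eq_traces}
X_\zeta=\bigcap_{\xi<\zeta}X_\xi\ \text{ if }\zeta<\kappa,\qquad X_\zeta=\mathop{\triangle}_{\xi<\kappa}X_{e_\zeta(\xi)}\ \text{ if }\zeta\geq\kappa.
\end{equation}
The cardinal $\kappa$ is \emph{$\kappa^+$-weakly compact} if $X_\zeta$ is weakly compact for all $\zeta<\kappa^+$. The choice of the bijections does not matter; see \cite{HelOrders} or \cite[Section 2.6]{CS}.

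An \emph{$\alpha$-model} is a transitive model $M$ of $\ZFC^-$ of size $\alpha$ with $\alpha\in M$ and $M^{<\alpha}\subseteq M$. Each element of $H(\alpha^+)$ belongs to an $\alpha$-model $M\prec H(\alpha^+)$. By an \emph{$\alpha$-embedding} we mean an elementary embedding between $\alpha$-models with critical point $\alpha$. It fixes $V_\alpha$ pointwise. We use the usual embedding characterization of weakly compact sets; see \cite{Hauser}, \cite[Theorem 4.13]{HelThesis} and \cite[Section 16]{Cummings}.

\begin{fact}\label{fact_embeddings}
For $S\subseteq\alpha$, the following are equivalent.
\begin{enumerate}
\item $S$ is weakly compact.
\item Every $\alpha$-model containing $S$ is the domain of an $\alpha$-embedding $j$ with $\alpha\in j(S)$.
\item For every $A\subseteq\alpha$ there is an $\alpha$-embedding $j:M\to N$ with $A,S\in M$ and $\alpha\in j(S)$.
\end{enumerate}
\end{fact}

A poset is \emph{$\alpha$-strategically closed} if Player II has a strategy which always gives her a legal move in the following game. The players build a decreasing sequence of conditions of length $\alpha$. Player II starts with the trivial condition and moves at all even stages, including limits. Such a poset adds no sequences of ordinals of length less than $\alpha$. The tools for lifting embeddings are in \cite[Sections 8 and 9]{Cummings}.

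\begin{fact}\label{fact_lifting}
Suppose $M$ is an $\alpha$-model and $\R\in M$ is a poset.
\begin{enumerate}
\item If $\R$ is $\alpha$-c.c.\ or $\alpha$-strategically closed, and $H\subseteq\R$ is $V$-generic, then $M[H]$ is an $\alpha$-model in $V[H]$.
\item If $\R$ is $\alpha$-strategically closed in $M$, then each $r\in\R$ belongs to an $M$-generic filter $H\in V$, and $M[H]$ is an $\alpha$-model.
\item If $j:M\to N$ is an $\alpha$-embedding, $H\subseteq\R$ is $M$-generic, $K\subseteq j(\R)$ is $N$-generic and $j[H]\subseteq K$, then $j$ extends to an elementary $j:M[H]\to N[K]$ with $j(H)=K$.
\end{enumerate}
\end{fact}

Finally, we recall the basic properties of Easton-support iterations, which take direct limits at inaccessible stages and inverse limits elsewhere. In the iterations below, we regard a condition as a partial function whose value at $\beta$ is a nice $\P_\beta$-name for a subset of $\beta$, forced to lie in $\dot\Q_\beta$.

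\begin{fact}\label{fact_easton}
Suppose $\la\P_\gamma,\dot\Q_\beta:\gamma\leq\theta,\ \beta<\theta\ra$ is an Easton-support iteration which is trivial except at inaccessible $\beta$, where $\dot\Q_\beta$ is forced to be a $\beta$-strategically closed poset of bounded subsets of $\beta$.
\begin{enumerate}
\item If $\alpha\leq\theta$ is inaccessible, then $\P_\alpha=\bigcup_{\gamma<\alpha}\P_\gamma\subseteq V_\alpha$. If $\alpha$ is also Mahlo, then $\P_\alpha$ is $\alpha$-c.c.
\item Suppose $\gamma<\theta$ is a successor ordinal or a Mahlo cardinal, and $\lambda$ is the least inaccessible with $\lambda\geq\gamma$. Then $\P_\gamma$ forces the rest of the iteration to be $\lambda$-strategically closed.
\item $\P_\theta$ preserves inaccessible cardinals, and under $\GCH$ it preserves cofinalities.
\end{enumerate}
\end{fact}

For (1) and (2), see \cite[Section 7]{Cummings}. To deduce (3), note that by (2) every $\mu$-sequence of ordinals in the extension is already added by $\P_{\min(\mu+1,\theta)}$. This poset is smaller than any inaccessible above $\mu$, so inaccessibles are preserved. If $\GCH$ holds and $\mu$ is regular, it is an iteration of at most two posets of size at most $\mu$. It is then $\mu^+$-c.c., so no regular cardinal above $\mu$ acquires cofinality $\mu$.

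\section{Iterating the threading forcing}\label{sec_iteration}

\begin{definition}[{\cite[Definition 5.3]{CGL}}]
Suppose $\alpha$ is inaccessible and $\vec C=\la C_\beta:\beta\in\inacc(\alpha)\ra$, where $C_\beta\subseteq\beta$. The poset $\T(\vec C)$ consists of the bounded subsets of $\alpha$ which follow $\vec C$, ordered by end extension.
\end{definition}

The next lemma and its proof are essentially those of \cite[Lemmas 5.4 and 5.5]{CGL}.

\begin{lemma}\label{lem_thread}
The poset $\T(\vec C)$ is $\alpha$-strategically closed. If $H\subseteq\T(\vec C)$ is $V$-generic, then $C=\bigcup H$ is a thread through $\vec C$ in $V[H]$, and $C\notin V$.
\end{lemma}

\begin{proof}
Write $h(t)=\sup\{\xi+1:\xi\in t\}$. If $t$ is a condition and $h(t)\leq\gamma<\alpha$, then $t\cup\{\gamma\}$ is a condition. Also, the union $u$ of a decreasing sequence of fewer than $\alpha$ conditions is a condition unless it reflects at $\sup u$.

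At an even stage $\xi>0$ of the game, Player II forms the union $u_\xi$ of the earlier moves and plays $u_\xi\cup\{h(u_\xi)+1\}$. Thus $h(u_\xi)$ is left out of every move. If $\xi$ is a limit, the ordinals $h(u_\eta)$ for even $\eta$ with $0<\eta<\xi$ form a club in $\sup u_\xi$ which misses $u_\xi$. So $u_\xi$ is a condition and her move is legal.

It follows that no bounded subsets of $\alpha$ are added. By density $C$ is unbounded in $\alpha$, and since it end extends each member of $H$, it follows $\vec C$. Given $X\subseteq\alpha$ in $V$ and a condition $t$, one of $t\cup\{h(t)\}$ and $t\cup\{h(t)+1\}$ forces $C$ and $X$ to differ at $h(t)$. Hence $C\notin V$.

To see that $C$ is stationary, let $t_0$ force that $\dot D$ is a club in $\alpha$. For $n<\omega$, choose $t_{n+1}\leq t_n$ and $\eta_n$ such that $h(t_n)\leq\eta_n<h(t_{n+1})$ and $t_{n+1}\Vdash\eta_n\in\dot D$. Then $\eta=\sup_n\eta_n$ has countable cofinality, so $\bigcup_n t_n\cup\{\eta\}$ is a condition. It forces $\eta\in\dot C\cap\dot D$.
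\end{proof}

For the rest of the paper, $\kappa$ is a weakly compact cardinal.

\begin{definition}\label{def_iteration}
Let $\la\P_\gamma,\dot\Q_\alpha:\gamma\leq\kappa,\ \alpha<\kappa\ra$ be the following Easton-support iteration.
\begin{itemize}
\item If $\alpha$ is inaccessible, then $\dot\Q_\alpha$ names $\T(\la\dot C_\beta:\beta\in\inacc(\alpha)\ra)$, and $\dot C_\alpha$ names the union of the generic filter for $\dot\Q_\alpha$.
\item All other stages are trivial.
\end{itemize}
\end{definition}

By induction and Lemma~\ref{lem_thread}, Fact~\ref{fact_easton} applies to each initial part of the iteration. In particular the inaccessible cardinals never change, so the definition makes sense.

Given a $V$-generic $G\subseteq\P_\kappa$, we write $G_\gamma=G\cap\P_\gamma$ and $\vec C=\la C_\alpha:\alpha\in\inacc(\kappa)\ra$. For inaccessible $\alpha<\kappa$, Fact~\ref{fact_easton}(2) shows that
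\begin{equation}\label{eq_agree}
V[G_{\alpha+1}]\text{ and }V[G]\text{ have the same }V_{\alpha+1}.
\end{equation}
We will use the chain condition in the following form.

\begin{lemma}\label{lem_names}
Let $\dot X=\bigcup_{\beta<\kappa}\{\check\beta\}\times B_\beta$, where each $B_\beta$ is an antichain of $\P_\kappa$. There is a club $E\subseteq\kappa$ such that for all $\alpha\in E$,
\[\dot X\restrict\alpha=\bigcup_{\beta<\alpha}\{\check\beta\}\times B_\beta\]
is a $\P_\alpha$-name. Thus $\dot X_G\cap\alpha\in V[G_\alpha]$ for all $\alpha\in E$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact_easton}(1), there is $f:\kappa\to\kappa$ such that $B_\beta\subseteq\P_{f(\beta)}$ for all $\beta$. Let $E$ be the set of closure points of $f$.
\end{proof}

\section{$\square_1(\kappa)$ holds and weak compactness is preserved}\label{sec_square}

In this section we prove Theorem~\ref{thm_square}, after showing that embeddings lift through the iteration. For Mahlo $\alpha<\kappa$, the $\alpha$-c.c.\ implies that every nice $\P_\alpha$-name for a bounded subset of $\alpha$ lies in $V_\alpha$, so $\P_{\alpha+1}\in H(\alpha^+)$. The condition $r$ in the next lemma will be trivial in the proof of Theorem~\ref{thm_square}.

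\begin{lemma}\label{lem_lift}
Suppose $\alpha\leq\kappa$ is weakly compact and $\delta=\min(\alpha+1,\kappa)$. Let $j:M\to N$ be an $\alpha$-embedding with $\P_\delta\in M\prec H(\alpha^+)$, and let $r\in j(\P_\alpha)$. Then $r\restrict\delta\in\P_\delta$. If $r\restrict\delta\in G_\delta$, then in $V[G_\delta]$ the map $j$ extends to an $\alpha$-embedding with domain $M[G_\delta]$ such that $r\in j(G_\alpha)$.
\end{lemma}

\begin{proof}
In $N$, the poset $j(\P_\alpha)$ is the iteration of Definition~\ref{def_iteration} of length $j(\alpha)$, and $\alpha$ is Mahlo. The first $\delta$ stages of this iteration form $\P_\delta$, because $V_\alpha\subseteq N$ and the definition of $\T(\vec C\restrict\alpha)$ refers only to $\vec C\restrict\alpha$ and to bounded subsets of $\alpha$. So $r\restrict\delta\in\P_\delta$.

Assume $r\restrict\delta\in G_\delta$ and work in $V[G_\delta]$. By Fact~\ref{fact_lifting}(1), applied once or twice, $M[G_\delta]$ and $N[G_\delta]$ are $\alpha$-models. By Fact~\ref{fact_easton}(2) and elementarity, the part of $j(\P_\alpha)$ from stage $\delta$ on is $\alpha$-strategically closed in $N[G_\delta]$. Fact~\ref{fact_lifting}(2) therefore extends $G_\delta$ to an $N$-generic $K\subseteq j(\P_\alpha)$ such that $r\in K$ and $N[K]$ is an $\alpha$-model. Since $j[G_\alpha]=G_\alpha\subseteq K$, we obtain
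\[j:M[G_\alpha]\to N[K],\qquad j(G_\alpha)=K.\]
If $\alpha=\kappa$, we are done.

Otherwise $G_\delta=G_\alpha*H$, where $H$ is generic for $\T=\T(\vec C\restrict\alpha)$ and $\bigcup H=C_\alpha$. The sequence $j(\vec C\restrict\alpha)$ is the one added by $K$. As $K$ extends $G_{\alpha+1}$, its entry at each inaccessible $\beta\leq\alpha$ is $C_\beta$. So in $N[K]$ the set
\[m=C_\alpha\cup\{\alpha\}\]
follows $j(\vec C\restrict\alpha)$: the requirement holds below $\alpha$ because $C_\alpha$ is a thread, it holds at $\alpha$ by the choice of $m$, and $m$ does not reflect above $\alpha$. Thus $m\in j(\T)$, and $m$ extends $j(t)=t$ for every $t\in H$. Since $j(\T)$ is $j(\alpha)$-strategically closed in $N[K]$, Fact~\ref{fact_lifting}(2) gives an $N[K]$-generic $K'\subseteq j(\T)$ containing $m$. Then $j[H]\subseteq K'$, and $j$ extends to an $\alpha$-embedding from $M[G_\delta]$ to $N[K][K']$.
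\end{proof}

\begin{squareagain}
The poset $\P_\kappa$ is $\kappa$-c.c., has size $\kappa$, and preserves cofinalities if $\GCH$ holds. In $V[G]$,
\begin{enumerate}
\item for all $\alpha\leq\kappa$, the weakly compact subsets of $\alpha$ of $V$ are still weakly compact,
\item $\square_1(\kappa)$ holds and
\item $\kappa$ is $\kappa^+$-weakly compact, provided that it was so in $V$.
\end{enumerate}
\end{squareagain}

\begin{proof}
The first sentence follows from Fact~\ref{fact_easton}.

(1) Let $W\subseteq\alpha$ be weakly compact in $V$, let $\delta=\min(\alpha+1,\kappa)$, and let $A\subseteq\alpha$ be in $V[G_\delta]$. In $V$, take an $\alpha$-model $M\prec H(\alpha^+)$ containing $\P_\delta$, $W$ and a name for $A$, and an $\alpha$-embedding $j:M\to N$ with $\alpha\in j(W)$. Lemma~\ref{lem_lift}, with $r$ trivial, extends $j$ to $M[G_\delta]$, which contains $A$. By Fact~\ref{fact_embeddings}, $W$ is weakly compact in $V[G_\delta]$. By \eqref{eq_agree}, it is weakly compact in $V[G]$.

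(2) By Lemma~\ref{lem_thread} and \eqref{eq_agree}, each $C_\alpha$ is a thread through $\vec C\restrict\alpha$ in $V[G]$. So $\vec C$ is a coherent sequence of $1$-clubs. Suppose $C\in V[G]$ is a thread through $\vec C$. Lemma~\ref{lem_names} gives a club $E$ such that $C\cap\alpha\in V[G_\alpha]$ for all $\alpha\in E$. Since $E$ is weakly compact in $V[G]$ by (1), the stationary set $C$ reflects at some $\alpha\in E$. Then
\[C_\alpha=C\cap\alpha\in V[G_\alpha],\]
contrary to Lemma~\ref{lem_thread}.

(3) Since $\kappa^+$ is preserved, we may use the same bijections $e_\zeta$ in $V$ and in $V[G]$. Let $X_\zeta$ and $X'_\zeta$ be the resulting iterated traces in the two models. By induction, $X_\zeta\subseteq X'_\zeta$ for all $\zeta<\kappa^+$. Successor steps follow from (1) for $\alpha<\kappa$, and limit steps are immediate from \eqref{eq_traces}. If each $X_\zeta$ is weakly compact in $V$, then it is weakly compact in $V[G]$ by (1) for $\alpha=\kappa$, and hence so is $X'_\zeta$.
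\end{proof}

\section{Preservation of $\Refl_1(\kappa)$}\label{sec_reflection}

To reflect a weakly compact set of the extension, we reflect the ground model set of its possible elements and then apply Lemma~\ref{lem_lift}.

\begin{reflectionagain}
The poset $\P_\kappa$ preserves $\Refl_1(\kappa)$. In particular, if $\kappa$ is $\Pi^1_2$-indescribable and $\GCH$ holds, then $\P_\kappa$ preserves cofinalities and forces that $\square_1(\kappa)$ and $\Refl_1(\kappa)$ hold and that $\kappa$ is $\kappa^+$-weakly compact.
\end{reflectionagain}

\begin{proof}
Assume $\Refl_1(\kappa)$ holds in $V$. We know that $\kappa$ remains weakly compact. Suppose for a contradiction that $p$ forces $\dot S$ to be a weakly compact subset of $\kappa$ with $\Tr_1(\dot S)=\varnothing$. We may assume that $\dot S=\bigcup_{\beta<\kappa}\{\check\beta\}\times B_\beta$, where each $B_\beta$ is an antichain below $p$. Let
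\[W=\{\beta<\kappa: B_\beta\neq\varnothing\}.\]

We check that $W$ is weakly compact in $V$, using an observation from \cite[Section 3]{CS}. Let $D\in V$ be a $1$-club in $\kappa$. It stays stationary by the $\kappa$-c.c., and if it reflects at $\beta$ in the extension, then it reflects at $\beta$ in $V$. So $D$ stays a $1$-club, and $p$ forces that $D$ meets $\dot S\subseteq\check W$. Hence $D$ meets $W$, and Fact~\ref{fact_sun}(2) applies.

Let $E$ be the club given by Lemma~\ref{lem_names} for $\dot S$, with an initial segment removed so that $p\in\P_{\min E}$. Applying $\Refl_1(\kappa)$ to $W\cap E$, we find $\alpha\in E$ such that $W\cap\alpha$ is weakly compact in $\alpha$. By \eqref{eq_agree}, $p$ already forces in $\P_{\alpha+1}$ that $\dot S\restrict\alpha$ is not weakly compact in $\alpha$. Fix a nice $\P_{\alpha+1}$-name $\dot A$ for a subset of $\alpha$ which $p$ forces to be a counterexample to Fact~\ref{fact_embeddings}(3) for $\dot S\restrict\alpha$.

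Take an $\alpha$-model $M\prec H(\alpha^+)$ containing $\P_{\alpha+1}$, $\dot A$, $\dot S\restrict\alpha$ and $W\cap\alpha$, and an $\alpha$-embedding $j:M\to N$ with $\alpha\in j(W\cap\alpha)$. By the definition of $W$ and elementarity, there is $r\in j(\P_\alpha)$ such that
\[r\leq j(p)=p\quad\text{and}\quad(\check\alpha,r)\in j(\dot S\restrict\alpha).\]
Choose a $V$-generic $G$ containing $r\restrict(\alpha+1)$. Then $p\in G$. Let $S=\dot S_G$ and $A=\dot A_{G_{\alpha+1}}$. In $V[G_{\alpha+1}]$, Lemma~\ref{lem_lift} extends $j$ to an $\alpha$-embedding on $M[G_{\alpha+1}]$ with $r\in j(G_\alpha)$. Its domain contains $A$ and $S\cap\alpha$, and $\alpha\in j(S\cap\alpha)$. This contradicts the choice of $\dot A$.

Now suppose $\kappa$ is $\Pi^1_2$-indescribable. By the above and Theorem~\ref{thm_square}, it remains only to recall why, in $V$, $\Refl_1(\kappa)$ holds and $\kappa$ is $\kappa^+$-weakly compact. The $\Pi^1_2$-indescribable filter $F$ on $\kappa$ is normal and $\kappa$-complete, and weak compactness of a set is uniformly a $\Pi^1_2$ property; see \cite[Section 6]{Kanamori}. So $\Tr_1(X)\in F$ for every weakly compact $X\subseteq\kappa$, which gives $\Refl_1(\kappa)$. Since the members of $F$ are weakly compact, it also follows by induction that $X_\zeta\in F$ for all $\zeta<\kappa^+$.
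\end{proof}

\section{An application to simultaneous reflection}\label{sec_application}

The principle $\Refl_1(\kappa,2)$ says that $\kappa$ is weakly compact and that $\Tr_1(S^0)\cap\Tr_1(S^1)\neq\varnothing$ for all weakly compact $S^0,S^1\subseteq\kappa$. It is shown in \cite[Theorem 7.1]{CGL} to be incompatible with $\square_1(\kappa)$. In our model a counterexample can be read off from the generic sequence.

\begin{proposition}
In $V[G]$, the sets $S^i=\{\beta\in\inacc(\kappa):\min C_\beta=i\}$, for $i<2$, are weakly compact, and $\Tr_1(S^0)\cap\Tr_1(S^1)=\varnothing$.
\end{proposition}

\begin{proof}
Given $A\subseteq\kappa$ in $V[G]$, take in $V$ a $\kappa$-embedding $j:M\to N$ such that $M\prec H(\kappa^+)$ contains $\P_\kappa$ and a name for $A$. Let $r\in j(\P_\kappa)$ have a name for $\{i\}$ at coordinate $\kappa$ and be trivial elsewhere. Lemma~\ref{lem_lift} extends $j$ to $M[G]$ with $r\in j(G)$, so that $\kappa\in j(S^i)$. Hence $S^i$ is weakly compact.

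If $\alpha\in\Tr_1(S^i)$, then $C_\alpha$ reflects at some $\beta\in S^i\cap\alpha$ by Fact~\ref{fact_sun}(1). Then $C_\alpha\cap\beta=C_\beta$, so $\alpha\in S^i$. Since $S^0$ and $S^1$ are disjoint, so are their traces.
\end{proof}

Together with Theorems~\ref{thm_square} and~\ref{thm_reflection}, this yields \cite[Corollary 7.4]{CGL} from the optimal hypothesis.

\begin{corollary}
The existence of a cardinal $\kappa$ satisfying $\Refl_1(\kappa)$ is equiconsistent with the existence of one satisfying $\Refl_1(\kappa)+\square_1(\kappa)+\lnot\Refl_1(\kappa,2)$.
\end{corollary}

\section{Questions}

The principles $\square_n(\kappa)$ and $\Refl_n(\kappa)$ of \cite{CGL} are the analogues for $\Pi^1_n$-indescribability of the ones considered here. Our argument does not settle the questions about them in \cite[Section 8]{CGL}. When $\alpha=\kappa$, Lemma~\ref{lem_lift} uses a thread which is generic only over $N[G]$, so the target model need not be correct about $\Pi^1_1$ statements over $V_\kappa$. Theorem~\ref{thm_reflection} suggests the following stronger form of one of those questions.

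\begin{question}
Suppose $1<n<\omega$ and $\Refl_n(\kappa)$ holds. Is there a forcing extension in which $\square_n(\kappa)$ holds and $\Refl_n(\kappa)$ is preserved?
\end{question}

\end{document}
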